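\documentclass[aps,prb,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sn}{{\cal S}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Critical lengths in the Poisson to GUE crossover: on the limits of detectability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many levels of a random diagonal matrix with a GUE admixture of strength $\lambda\gg1$ must be observed before the spectrum can be told from a GUE spectrum by any means. Suppose the mean staircase function is known up to a small polynomial of degree $n-1$. The best performance over all statistics in a window of length $L$ is then an explicit function of $L/L_n$, where $L_1=2\lambda$ and $L_n\propto\lambda^{2-1/n}$. A Chebyshev statistic attains it. These exponents were known from individual linear statistics; we prove that no observable does better. We also extend the large-$\lambda$ formula for the oscillations of the two-level function to the $2n$-level functions, where the oscillations survive up to the scale $\lambda^{2-1/n}$. The results hold whenever $\lambda\to\infty$ and $\lambda^2/N\to0$, with $N$ the level number.
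\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A regular quantum system with a weak chaotic perturbation has random matrix statistics over a limited spectral range only. The extent of this range is used as a Thouless energy in nuclear, mesoscopic and many-body physics. Its standard model is the Rosenzweig--Porter ensemble~\cite{RP}, in which a matrix from the Gaussian Unitary Ensemble (GUE) is added to a diagonal matrix with independent entries. Let $\lambda$ be the strength of the admixture in units of the mean level spacing. For $\lambda\gg1$, Guhr and M\"uller-Groeling~\cite{GMG} obtained a saddle point formula for the two-level function. At distances $r\ll\lambda^2$ it becomes
\begin{equation}
X_2(r)\simeq1+\frac{e^{-2r^2/\lambda^2}\cos2\pi r-1}{2\pi^2r^2}+\frac1{\pi^2\lambda^2}\ .
\label{gmg}
\end{equation}
They concluded, crediting Fyodorov, that the critical length is proportional to $\lambda$, and is thus much shorter than the Breit--Wigner width $\Gamma=\pi\lambda^2$.

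The two-level function is now known exactly~\cite{Pandey,Guhr,KS,FGM}, and the roles of $\sqrt\Gamma$ and $\Gamma$ in it are understood~\cite{AJS,KS,FGM}. Interest in the non-ergodic extended phase~\cite{KKCA} has led to results for the full counting statistics on the scale $\Gamma$~\cite{VCST,Del}. In windows of fixed length, GUE correlations have been proved for very general initial spectra~\cite{CNV}. Closest to our work is a theorem of Duits and Johansson~\cite{DJ}. For initial levels drawn from the semicircle, they showed that a smooth linear statistic whose test function has exactly $n-1$ vanishing lowest moments leaves its GUE law at a length of order $\Gamma^{1-1/2n}$. It is also known empirically that the apparent Thouless energy depends on whether each spectrum is unfolded with its own polynomial~\cite{JMRSW}.

Each of these critical lengths belongs to a chosen observable. It therefore only bounds from above the length at which the crossover can be noticed. A higher correlation function, or a nonlinear function of all observed levels, might reveal it earlier. In this paper we remove the choice of observable. For a mean staircase known up to a polynomial of degree $n-1$, we prove that the threshold for all statistics is
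\begin{equation}
L_n=4\Gamma\,(4\pi\gamma_n\Gamma)^{-1/2n}\ ,\qquad
\gamma_n=\frac{(2n-2)!}{n!\,(n-1)!}\ ,
\label{Ln}
\end{equation}
where $\gamma_n$ is a Catalan number. The first three lengths are $2\lambda$, $2\sqrt{2\pi}\,\lambda^{3/2}$ and $2\sqrt2\,\pi^{2/3}\lambda^{5/3}$. We find the exact performance of the best test throughout each transition, Eq.~(\ref{main}). We also generalize the oscillating term of Eq.~(\ref{gmg}) to all correlation functions of even order, Eq.~(\ref{amp}).

Section~\ref{sec2} prepares the tools. The critical lengths are derived in Sec.~\ref{sec3} and the oscillations in Sec.~\ref{sec4}. Section~\ref{sec5} contains the discussion.

\section{Model and Method}
\label{sec2}

We define the ensemble in Sec.~\ref{sec2a} and derive a criterion for the closeness of two spectra in Sec.~\ref{sec2b}. In Sec.~\ref{sec2c} we verify it for fixed initial levels, over which we average in Sec.~\ref{sec2d}.

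\subsection{Hamiltonian and unfolding}
\label{sec2a}

Let $H=H^{(0)}+\alpha H^{(1)}$ be an $N\times N$ matrix, where $H^{(1)}$ is Hermitian with weight $\exp[-{\rm tr}(H^{(1)})^2]$. The matrix $H^{(0)}$ is diagonal. Its entries are independent, with a fixed bounded density $p$ that is continuous and positive at the energy $E$ under study. We put
\begin{equation}
D=\frac1{Np(E)}\ ,\qquad\lambda=\frac\alpha D\ ,\qquad t=\frac{\lambda^2}2\ ,\qquad\Gamma=2\pi t\ .
\end{equation}
All limits are taken along arbitrary sequences with $\lambda\to\infty$ and $\lambda^2/N\to0$. This includes the order of limits of Ref.~\onlinecite{GMG}, where $N\to\infty$ first. It also includes the whole non-ergodic extended phase, $\alpha\propto N^{-\gamma/2}$ with $1<\gamma<2$. The symbol $O_P$ denotes a bound in probability.

The initial levels $a_j=(H^{(0)}_{jj}-E)/D$ have the bounded mean density $\rho(a)=p(E+Da)/p(E)$. Define
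\begin{equation}
g(z)=\sum_{j=1}^N\frac1{z-a_j}-h\ ,\qquad\bar g(z)=\E\,g(z)\ ,
\end{equation}
with the real constant $h$ fixed by $\re\bar g(it)=0$. The eigenvalues $x$ of $(H-E)/D$ are measured from the point $th$, which removes the mean level shift. Pastur's equation $\bar\omega+t\bar g(\bar\omega)=x$, with $\im\bar\omega>0$, gives the smooth level density $\bar F'(x)=\im\bar\omega(x)/\pi t$~\cite{Pastur}. The unfolded levels are $\xi=\bar F(x)$, with $\bar F(0)=0$. We call this point process ${\cal R}$ and its correlation functions $X_k$. If $N\to\infty$ first, the unfolding is simply $\xi=x$.

\subsection{Comparison of determinantal spectra}
\label{sec2b}

Let $d_L$ be the total variation distance between two point processes restricted to $[-L,L]$. It is the largest difference between the probabilities that they assign to one event. The unfolded GUE spectrum is the sine process $\Sn$. For increasing $F$, we write $\Sn[F]=F^{-1}(\Sn)$ for the GUE spectrum with staircase $F$. Its law is unchanged if a constant is added to $F$. It is determinantal with kernel
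\begin{equation}
K_F(x,y)=\sqrt{F'(x)F'(y)}\;\frac{\sin\pi(F(x)-F(y))}{\pi(F(x)-F(y))}\ .
\end{equation}

Consider two determinantal processes with continuous kernels $K$ and $K_0$ on $[-L,L]$. Let $K_0$ be Hermitian with $0\le K_0\le1$, while $K$ need not be Hermitian. With $\|\cdot\|_1$ the trace norm, we claim that
\begin{equation}
2\,d_L\le\exp\left(4\|K-K_0\|_1\right)-1\ .
\label{tv}
\end{equation}
To prove this we use the standard free-fermion description of such processes~\cite{Lyt}. Divide the interval into equal cells and compress both kernels to their normalized indicator functions. This preserves $0\le K_0\le1$ and does not increase the trace norm. Attach a fermion $c_i$ to each cell. Any matrix $K$ defines a linear functional on number-conserving operators by
\begin{equation}
\langle c^\dagger_{j_1}\cdots c^\dagger_{j_m}c_{i_m}\cdots c_{i_1}\rangle_K=\det[K_{i_pj_q}]_{p,q=1}^m\ .
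\end{equation}
For $K_0$ this is a state, namely a product state in the eigenbasis of $K_0$, so it has norm one. Expanding the determinant for a perturbation of rank one gives
\begin{equation}
\langle O\rangle_{K+uv^\dagger}=\langle O+{\cal D}O\rangle_K\ ,\qquad
{\cal D}O=\Big\{\Big[O,\sum_iu_ic_i^\dagger\Big],\sum_jv_j^*c_j\Big\}\ .
\end{equation}
Indeed, the commutator removes one annihilator and the anticommutator removes one creator, with the sign of the cofactor. We have $\|{\cal D}O\|\le4\|u\|\|v\|\|O\|$. Apply this to each term of the singular value decomposition of $K-K_0$, with singular values $s_k$. It follows that
\begin{equation}
|\langle O\rangle_K-\langle O\rangle_{K_0}|\le\Big(\prod_k(1+4s_k)-1\Big)\|O\|\ .
\end{equation}
Choosing $O$ diagonal in the occupation numbers bounds the $\ell^1$ distance between the weights $\sum_{Y\supset X}(-1)^{|Y\setminus X|}\det K_Y$ of the configurations $X$. Divide these weights by the cell length to the power $|X|$ and let the cells shrink. By Hadamard's inequality they converge to the Fredholm series for the probability density of finding exactly the points $X$. Fatou's lemma then gives Eq.~(\ref{tv}).

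The kernels we shall meet have the form
\begin{equation}
K(x,y)=\frac1{2\pi i(x-y)}\sum_{\sigma,\tau=\pm1}\sigma A_{\sigma\tau}(x,y)\,e^{i\pi(\sigma F(x)-\tau F(y))}\ .
\label{form}
\end{equation}
Let $L\ge1$ and $\eta\le1$. Suppose that $K$ is continuous, that $F$ is real on the real axis, and that $F$ and $A_{\sigma\tau}$ are analytic for complex $|x|,|y|\le3L$ with
\begin{equation}
|F'-1|\le\frac12\ ,\qquad|F''|\le\frac\eta L\ ,\qquad
|A_{\sigma\tau}-\delta_{\sigma\tau}|\le\eta\,\frac{1+|x-y|}L\ .
\label{crit}
\end{equation}
Then the process with kernel $K$ is within distance $d_L\le C\eta$ of $\Sn[F]$, with an absolute constant $C$.

To see this, note that $K_F$ also has the form~(\ref{form}), with amplitudes $\delta_{\sigma\tau}[1+O(\eta|x-y|/L)]$. Call the difference of the amplitudes $e_{\sigma\tau}$. Since $K-K_F$ has no pole at $x=y$, we can write
\begin{align}
K-K_F={}&\sum_{\sigma,\tau}\frac\sigma{2\pi i}\,e^{i\pi\sigma F(x)}\,\frac{e_{\sigma\tau}(x,y)-e_{\sigma\tau}(y,y)}{x-y}\,e^{-i\pi\tau F(y)}\nonumber\\
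&+\sum_\sigma b_\sigma(y)\,\frac{F(x)-F(y)}{x-y}\int_0^1e^{i\pi\sigma[sF(x)+(1-s)F(y)]}ds\ ,
\end{align}
where $b_\sigma(y)=\frac12\sum_\tau e_{\sigma\tau}(y,y)e^{-i\pi\tau F(y)}=O(\eta/L)$. For $|x|,|y|\le2L$, Cauchy's estimate shows that the first difference quotient is $O(\eta/L)$ and the second is $O(1)$. A kernel that is analytic and bounded by $b$ in this domain has trace norm at most $8bL$ on $[-L,L]$, as one sees by summing its Taylor series. The exponentials act as unitary multiplication operators. Hence $\|K-K_F\|_1=O(\eta)$, and Eq.~(\ref{tv}) proves the assertion.

We record two special cases. First, let $F_1$ and $F_2$ satisfy the conditions on $F$ for $|x|\le4L$ and differ there by at most $\eta$, apart from a real constant. Absorbing their difference into the amplitudes gives
\begin{equation}
d_L(\Sn[F_1],\Sn[F_2])\le C\eta\ .
\label{cont}
\end{equation}
Second, the circular unitary ensemble of $M$ points on a circle of length $M$ has the kernel $\sin\pi(x-y)/[M\sin(\pi(x-y)/M)]$. Therefore
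\begin{equation}
d_L({\rm CUE}_M,\Sn)\le CL/M\ .
\label{cue}
\end{equation}

\subsection{Saddle point evaluation of the kernel}
\label{sec2c}

For fixed $a_j$ the eigenvalues are determinantal~\cite{BH,Joh01}. Up to factors that cancel in determinants, the kernel is
\begin{align}
K(x,y)&=\frac1{(2\pi i)^2t}\oint dz\int dw\,\frac{e^{f_y(w)-f_x(z)}}{w-z}\ ,\nonumber\\
f_x(z)&=\frac{z^2}{2t}-\frac{xz}t-hz+\sum_j\ln(z-a_j)\ .
\end{align}
Here $z$ encircles the $a_j$ counterclockwise and $w$ runs upward on a vertical line outside this loop. With $Z(z)=z+tg(z)$ we have $f_x'=(Z-x)/t$. Applying $\partial_z+\partial_w$ to the integrand gives a function whose integral vanishes. This yields
\begin{align}
(x-y)K(x,y)&=\frac1{4\pi^2t}\oint dz\int dw\,e^{f_y(w)-f_x(z)}B(z,w)\ ,\label{ibp}\\
B(z,w)&=\frac{Z(w)-Z(z)}{w-z}=1-t\sum_j\frac1{(z-a_j)(w-a_j)}\ .\nonumber
\end{align}
The integrand is now entire in $w$, so the contours may cross.

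Fix $c_0=1/100$ and a sufficiently small $\epsilon_0\ll c_0$. We call the initial spectrum \emph{good} if
\begin{equation}
|g(z)+i\pi|\le\epsilon_0(1+|z|/t)\qquad\text{throughout the strip }t\le\im z\le6t\ .
\label{good}
\end{equation}
For a good spectrum, $Z'=1+O(\epsilon_0)$ in the disc $|z-i\pi t|\le3t/2$. Thus $Z$ has an analytic inverse $\omega_+(x)=x+i\pi t+O(\epsilon_0t)$ for $|x|\le t$. We put $\omega_-(x)=\omega_+(x^*)^*$ and restrict ourselves to complex $|x|,|y|\le c_0t$. In the whole strip,
\[
Z(z)-x=(z-\omega_+(x))\,[1+O(\epsilon_0)]\ .
\]
This follows from the bound on $Z'$ inside the disc and from Eq.~(\ref{good}) outside it. Integration along a segment gives
\begin{equation}
f_x(z)-f_x(\omega_+(x))=\frac{(z-\omega_+(x))^2}{2t}\,[1+O(\epsilon_0)]\ .
\label{quad}
\end{equation}

We open the $z$ loop into the two horizontal lines through $\omega_\pm(x)$. On them Eq.~(\ref{quad}) and its mirror image give Gaussian decay. We split the $w$ contour at the origin. Its upper half runs from $0$ to $2it$, horizontally to the vertical line through $\omega_+(y)$, up to the height $4t$, back to $4it$, and on to $i\infty$. The lower half is treated in the same way. By Eq.~(\ref{quad}), $\re[f_y(w)-f_y(\omega_+(y))]$ is at most $-|w-\omega_+(y)|^2/4t$ on the middle vertical piece, and at most $-t/4$ on the horizontal pieces. On the imaginary axis,
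\begin{equation}
\frac d{dv}\re f_y(iv)=v\Big(\sum_j\frac1{v^2+a_j^2}-\frac1t\Big)+\frac{\im y}t\ .
\end{equation}
The sum decreases with $v$ and equals $[\pi+O(\epsilon_0)]/v$ at $v=2t$ and at $v=4t$. The derivative is therefore at least $-c_0$ for $v\le2t$, and at most $-v/6t$ for $v\ge4t$. So the exponential is smaller by a factor $e^{-t/5}$ on these two pieces, and decays like a Gaussian at infinity.

To bound $B$ we use Schwarz's inequality and $\sum_j|z-a_j|^{-2}=-\im g(z)/\im z$. They give $B=O(1)$ in neighborhoods of the saddle points with radius of order $t$. On the contours they give a bound polynomial in $t$ and $|z|$, provided that $|\im w|\ge1$. For $w=iv$ with $0\le v<1$, the quantity $\prod_k|iv-a_k|^2\sum_j|iv-a_j|^{-2}$ is bounded by its value at $v=1$. The outer pieces are thus exponentially negligible.

Laplace's method now applies uniformly to each of the four combinations of half planes, with $f_x''(\omega_\sigma)=1/(t\omega_\sigma')$. Define $U$ and $F$ by $f_x(\omega_\pm(x))=U(x)\mp i\pi F(x)$. Both are real on the real axis, and
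\begin{equation}
F'=\frac{\omega_+-\omega_-}{2\pi it}=1+O(\epsilon_0)\ ,\qquad F''=O(1/t)\ .
\label{Fp}
\end{equation}
After removal of the irrelevant factor $e^{U(y)-U(x)}$, the four integrals give $K$ exactly in the form~(\ref{form}). The amplitudes are analytic, and
\begin{equation}
A_{\sigma\tau}=\sqrt{\omega_\sigma'(x)\omega_\tau'(y)}\,\frac{x-y}{\omega_\sigma(x)-\omega_\tau(y)}+O\Big(\frac1t\Big)
=\delta_{\sigma\tau}+O\Big(\frac{1+|x-y|}t\Big)\ .
\label{Aest}
\end{equation}

\subsection{The random staircase}
\label{sec2d}

Since $\rho(tu)\to1$ boundedly, $\bar g(tz)\to-i\pi$ locally uniformly in the upper half plane. Moreover, $|\bar g'(z)|\le C/\im z$, so $|\bar g(z)|\le C\ln(2+|z|/t)$ in the strip. Hence $\bar g$ eventually satisfies Eq.~(\ref{good}) with $\epsilon_0/2$.

For $\im z\ge t/2$, the difference $g-\bar g$ is a sum of independent centered terms of size $O(1/t)$, with total variance $O(1/t)$. Rosenthal's inequality gives $\E|g-\bar g|^{2m}=O(t^{-m})$ for every $m$. By the mean value property, the same holds for the supremum over each piece $|\re z-kt|\le t$ of the strip. Summing Markov's inequality over the integers $k$, we find that the spectrum is good with probability $1-O(t^{-m})$ for every $m$.

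Let $\nu=O_P(t^{-1/2})$ be the supremum of $|g-\bar g|$ over $|z-i\pi t|\le2t$. Comparing the equations for $\omega_+$ and $\bar\omega$ gives
\[
\omega_+-\bar\omega=-t\,\bar\omega'\,(g-\bar g)(\bar\omega)+O(t\nu^2)\ .
\]
The staircase on the unfolded scale is $\Phi(\xi)=F(\bar F^{-1}(\xi))-F(0)$. By Eq.~(\ref{Fp}),
\begin{align}
\Phi(\xi)&=\xi+\varphi(\xi)+O(|\xi|\nu^2)\ ,\qquad
\varphi(\xi)=\sum_j\big[\theta(\xi,a_j)-\E\,\theta(\xi,a_j)\big]\ ,\label{lin}\\
\theta(\xi,a)&=-\frac1\pi\im\ln\frac{\bar\omega(\bar F^{-1}(\xi))-a}{\bar\omega(0)-a}\ .\nonumber
\end{align}
With $\theta$ continued analytically, this holds in a complex disc $|\xi|\le c_1\Gamma$ for a constant $c_1>0$. There $|\partial_\xi\theta|\le C/(\Gamma+|a|)$, and
\[
\Gamma\,\partial_\xi\theta(\Gamma u,\Gamma s)\to\frac1{2\pi}\,\frac1{(u-s)^2+1/4}\ .
\]
In $\Gamma$ times the covariance of $\varphi'$, the product of the means contributes only $O((\Gamma/N)\ln^2(N/\Gamma))\to0$. Dominated convergence gives
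\begin{equation}
\Gamma\,\E\,\varphi'(\Gamma u)\varphi'(\Gamma v)\to\frac1{\pi[1+(u-v)^2]}\ ,
\label{cov}
\end{equation}
which is the Lorentzian known from the two-level function~\cite{KS,FGM}. Write
\begin{equation}
\Phi(\xi)=\xi+\sqrt\Gamma\,\psi(\xi/\Gamma)\ ,\qquad\psi(u)=\sum_{k\ge1}\psi_ku^k\ ,
\label{psi}
\end{equation}
and set $\psi=0$ if the spectrum is not good. We decrease $c_1$ slightly. Lindeberg's theorem, the bounded second moments and Montel's theorem then show that $\psi$ converges in law, uniformly on $|u|\le c_1$, to a centered Gaussian analytic function. The derivative of this function has the covariance~(\ref{cov}). Its spectral density is positive, so any finite set of the $\psi_k$ has a nondegenerate limit. The limiting variances are
\begin{equation}
\frac{(2k-2)!}{\pi\,k!^2}=\frac{\gamma_k}{\pi k}\ .
\label{var}
\end{equation}

Passing from $x$ to $\xi$ multiplies the amplitudes by $1+O(|\xi-\xi'|/\Gamma)$. The unfolded kernel thus satisfies Eqs.~(\ref{form}), (\ref{Fp}) and the last estimate in~(\ref{Aest}), with $F$ replaced by $\Phi+F(0)$. We apply the criterion~(\ref{crit}) with $\eta=O(L/\Gamma)$ and average over the $a_j$. For $1\le L=o(\Gamma)$ this gives
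\begin{equation}
d_L({\cal R},\Sn[\Phi])\le CL/\Gamma\ ,
\label{red}
\end{equation}
where $\Phi$ is independent of the sine process.

\section{A hierarchy of critical lengths}
\label{sec3}

Section~\ref{sec3a} defines detectability and states the result. A statistic that attains it is given in Sec.~\ref{sec3b}. After a preparation in Sec.~\ref{sec3c}, we show in Sec.~\ref{sec3d} that it cannot be surpassed.

\subsection{Telling two spectra apart}
\label{sec3a}

An observer sees one spectrum in the window $I=[-l,l]$ of length $L=2l$. The mean staircase is not known exactly, so the observed levels are $P^{-1}({\cal R})$ or $P^{-1}(\Sn)$ with an unknown $P$. For a fixed $n\ge1$ we allow
\begin{equation}
P(y)=y+q(y)\ ,\qquad\deg q\le n-1\ ,\qquad q(0)=0\ ,\qquad\sup_I|q'|\le\delta\ .
\label{class}
\end{equation}
For $n=1$ there is no uncertainty. For $n=2$ the level spacing is unknown, for $n=3$ also its gradient, and so on. For $n\ge2$ we assume
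\begin{equation}
\lambda^{-1}\ll\delta\ll\lambda^{2/n-1}\ ,
\label{delta}
\end{equation}
so that the uncertainty exceeds the density fluctuations~(\ref{cov}). The upper restriction is relaxed at the end of Sec.~\ref{sec3d}.

A test is any measurable function $T$ of the observed levels with values in $[0,1]$. It is the probability of declaring that the spectrum is not GUE. The best possible performance is
\begin{equation}
\Pi_n(L)=\sup_T\Big[\inf_P\E\,T(P^{-1}{\cal R})-\sup_P\E\,T(P^{-1}\Sn)\Big]\ .
\end{equation}
This is one minus the smallest sum of the two worst-case error probabilities. In particular, $\Pi_1(L)=d_l({\cal R},\Sn)$.

Our main result is the following. \emph{If $L/L_n\to\ell\in[0,\infty]$, with $L_n$ as in Eq.~(\ref{Ln}), then}
\begin{equation}
\Pi_n(L)\to\Omega(1+\ell^{2n})\ ,\qquad
\Omega(v)={\rm erf}\sqrt{\frac{v\ln v}{2(v-1)}}-{\rm erf}\sqrt{\frac{\ln v}{2(v-1)}}\ .
\label{main}
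\end{equation}
Here $\Omega(v)$ is the total variation distance between centered Gaussians with variances $1$ and $v$. It rises from $\Omega(1)=0$ to $\Omega(\infty)=1$. Since $\Pi_n$ does not decrease with $L$, it suffices to treat $0<\ell<\infty$. Then $L/\Gamma$ is of order $\Gamma^{-1/2n}$, and the error in Eq.~(\ref{red}) vanishes.

\subsection{An optimal statistic}
\label{sec3b}

For the observed levels $y_j$ consider
\begin{equation}
S_n=\sum_jf_n(y_j/l)-l\int f_n(u)\,du\ ,\qquad f_n(\cos\vartheta)=\sin n\vartheta\quad(0\le\vartheta\le\pi)\ ,
\label{stat}
\end{equation}
with $f_n=0$ outside $[-1,1]$. For $n=1$ this is the statistic that Dyson and Mehta introduced to measure the level spacing~\cite{DM}. We need the seminorm
\begin{equation}
\|f\|^2=\int|k||\hat f(k)|^2dk=\frac1{4\pi^2}\iint\frac{(f(u)-f(v))^2}{(u-v)^2}\,du\,dv\ ,
\end{equation}
where $\hat f(k)=\int f(u)e^{-2\pi iku}du$. The Dirichlet integral of the harmonic extension of $f$ to the upper half plane equals $2\pi\|f\|^2$. The function $(u-\sqrt{u^2-1})^n$ maps this half plane to a region of area $n\pi/2$, counted with multiplicity. On the real axis its imaginary part is $-f_n$. Its real part $\chi_n$ equals the Chebyshev polynomial $T_n$ on $[-1,1]$. Hence
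\begin{equation}
\|f_n\|^2=\|\chi_n\|^2=n/4\ .
\label{norms}
\end{equation}

For the sine process, the variance of $\sum_jf(\xi_j/l)$ is at most $\|f\|^2$, because the form factor is $\min(|k|,1)$. For smooth $f$ of compact support, the centered sum becomes Gaussian with variance $\|f\|^2$ as $l\to\infty$~\cite{Sosh}. By the variance bound and approximation, this extends to any sequence of compactly supported functions that converges to $f_n$ in the seminorm.

Now let $G(0)=0$ and $\sup_I|G'-1|\to0$, and extend $G$ with slope one outside $I$. The functions $f_n(G^{-1}(lu)/l)$ form such a sequence. Indeed, the double integral shows that these substitutions are uniformly bounded in the seminorm, and on smooth functions they converge to the identity. For the process $\Sn[G]$, therefore, $S_n$ minus its mean tends to a Gaussian of variance $n/4$. An integration by parts gives the mean as
\begin{equation}
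\int f_n(y/l)\,(G'(y)-1)\,dy=n\int_0^\pi\cos n\vartheta\;[G(l\cos\vartheta)-l\cos\vartheta]\,d\vartheta\ .
\label{mean}
\end{equation}
This is $\pi n/2$ times the coefficient of $T_n(y/l)$ in $G(y)-y$. For the GUE we have $G=P$, and the mean vanishes.

For the crossover, Eq.~(\ref{red}) lets us take
\[
G=\Phi\circ P=P+\sqrt\Gamma\sum_k\psi_k(P/\Gamma)^k\ .
\]
The terms with $k>n$ contribute $O_P(L/\Gamma)$ to Eq.~(\ref{mean}). For $n\ge2$ the term $k=1$ contributes nothing. The terms with $2\le k<n$ contribute $O_P(\delta\sqrt\Gamma\,L^2/\Gamma^2)$, which tends to zero by Eq.~(\ref{delta}). The term $k=n$ gives the coefficient $c\,[1+o(1)]$, where
\begin{equation}
c=2^{1-n}\sqrt\Gamma\,(l/\Gamma)^n\,\psi_n\ .
\label{c}
\end{equation}
By Eqs.~(\ref{var}) and~(\ref{Ln}), $c$ is asymptotically Gaussian with variance
\begin{equation}
s^2=\lim\frac{4\gamma_n\Gamma}{\pi n}\Big(\frac L{4\Gamma}\Big)^{2n}=\frac{\ell^{2n}}{\pi^2n}\ .
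\label{s2}
\end{equation}
The limit of the centered part does not depend on $\Phi$. Thus $S_n$ tends to a centered Gaussian of variance $nv/4$, where $v=1+\ell^{2n}$. This holds along every sequence of admissible $P$. The test that rejects the GUE when $4S_n^2/n>v\ln v/(v-1)$ therefore proves
\begin{equation}
\liminf\Pi_n\ge\Omega(1+\ell^{2n})\ .
\label{lower}
\end{equation}

\subsection{Small deformations of the GUE}
\label{sec3c}

Let $\chi$ be smooth with compact support, and put $G_c(y)=y+c\chi(y/l)$. Suppose that $c$ is independent of the sine process and tends in law to a centered Gaussian of variance $s^2$. We show that
\begin{equation}
\limsup d_L(\Sn[G_c],\Sn)\le\Omega(1+4\pi^2s^2\|\chi\|^2)\ .
\label{shift}
\end{equation}
The argument combines Johansson's change of variables for the circular ensemble~\cite{Joh88} with Le Cam's likelihood ratio method~\cite{LeCam}. Large values of $|c|$ have small probability, so we work with bounded $c$, for which $G_c$ is increasing.

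Take integers $M$ with $M/l\to A$, a large constant. By Eq.~(\ref{cue}) we may replace $\Sn$ by ${\rm CUE}_M$ at a cost $O(1/A)$. Observing the whole circle can only increase the distance. Put $u=y/M$, and extend $\tilde\chi(u)=\chi(Mu/l)$ from $|u|\le1/2$ with period one. The CUE density is proportional to $\prod_{i\ne j}|\sin\pi(u_i-u_j)|$. The deformed ensemble has the relative density $\Lambda_c=\exp\sum_{i,j}\kappa(u_i,u_j)$, where
\begin{align}
\kappa(u,v)&=\ln\frac{\sin\pi(u-v+c\Delta/M)}{\sin\pi(u-v)}\ ,\qquad\Delta=\tilde\chi(u)-\tilde\chi(v)\ ,\nonumber\\
&=\frac{\pi c}M\,\Delta\cot\pi(u-v)-\frac{\pi^2c^2}{2M^2}\,\frac{\Delta^2}{\sin^2\pi(u-v)}+O(M^{-3})\ .
\end{align}
The diagonal terms $i=j$ supply the Jacobian. The expansion holds with all derivatives on the torus.

Write $\sum_j\delta_{u_j}=M\,du+d\mu$. The Fourier coefficients of $\mu$ obey $\E|\mu_k|^2=\min(|k|,M)$. Furthermore, the linear statistic of a smooth $f$ is asymptotically Gaussian with variance $\sum_k|k||\hat f_k|^2$~\cite{Joh88}. The first fact shows that $\iint\kappa\,d\mu\,d\mu=O(1/M)$ in mean. The first-order term of $\kappa$ has zero integral over the torus. Uniformly for bounded $c$, we obtain
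\begin{equation}
\ln\Lambda_c=cW-\tfrac12c^2J+O_P(1/M)\ ,
\end{equation}
with
\begin{align}
J&=\pi^2\iint\frac{\Delta^2\,du\,dv}{\sin^2\pi(u-v)}=4\pi^2\sum_k|k||\tilde\chi_k|^2\ ,\nonumber\\
W&=2\pi\int d\mu(u)\int dv\,\Delta\cot\pi(u-v)\ .
\end{align}
The test function in $W$ has Fourier coefficients of modulus $2\pi|\tilde\chi_k|$ for $k\ne0$. So $W$ is asymptotically Gaussian with variance $J_A=\lim J$.

The distance we seek is the CUE average of $(1-\E_c\Lambda_c)_+$. Restricting $c$ to a bounded set and replacing $\Lambda_c$ by $\min(\Lambda_c,C')$ can only increase this average. After these truncations, bounded convergence allows us to pass to the limit, and we then remove the truncations. The resulting function $\E_c\exp(cW-c^2J_A/2)$ is the ratio of two centered Gaussian densities with variances $J_A+s^2J_A^2$ and $J_A$. The upper limit is thus at most $\Omega(1+s^2J_A)$. Finally, $J_A$ is a Riemann sum that tends to $4\pi^2\|\chi\|^2$ as $A\to\infty$. This proves Eq.~(\ref{shift}).

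\subsection{Bound for arbitrary statistics}
\label{sec3d}

We first choose $\chi$. Take $(1+\epsilon)^n\chi_n(u/(1+\epsilon))$ and convolve it with a narrow smooth probability density, which does not increase the seminorm. Then cut it off smoothly at a large distance. This changes the seminorm arbitrarily little, since $\chi_n$ decays like $|u|^{-n}$. We obtain a smooth $\chi$ of compact support with $\|\chi\|^2\le n/4+O(\epsilon)$. In a neighborhood of $[-1,1]$ it equals a polynomial $\chi_0$ of degree $n$ with leading coefficient $2^{n-1}$.

For any probability distribution of $P$, the quantity $\Pi_n$ is at most the distance between the averaged laws of $P^{-1}{\cal R}$ and $P^{-1}\Sn$ on $I$. We use
\begin{equation}
P_b(y)=y+\sqrt\Gamma\,b(y/\Gamma)\ ,\qquad b(u)=\sum_{k=1}^{n-1}b_ku^k\ ,
\end{equation}
with $(b_k)$ uniform in the cube $[-Q,Q]^{n-1}$ for a large fixed $Q$. These polynomials are eventually admissible because $\delta\lambda\to\infty$. For $n=1$ we have $b=0$, and the steps concerning $b$ are void.

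By Eq.~(\ref{red}), we may replace $P_b^{-1}{\cal R}$ by $\Sn[\Phi\circ P_b]$, where
\begin{equation}
\Phi\circ P_b(y)=y+\sqrt\Gamma\,\Psi(y/\Gamma)\ ,\qquad\Psi(u)=b(u)+\psi\big(u+\Gamma^{-1/2}b(u)\big)\ .
\end{equation}
Choose $R$ such that $\sup|\psi|\le R$ with probability at least $1-\epsilon$, and fix such a $\psi$. The Taylor coefficients of $\Psi$ are $\Psi_k=b_k+\psi_k+o(1)$ for $k<n$, and $\Psi_n=\psi_n+o(1)$. The terms of higher order contribute $O(L/\Gamma)$ for $|y|\le4L$.

With $c$ from Eq.~(\ref{c}), the term of order $n$ is $2^{n-1}c\,(y/l)^n+o(1)$. We complete it to $c\chi_0(y/l)$. Apart from a constant, this shifts the lower coefficients $\Psi_k$ by amounts $O((L/\Gamma)^{n-k})$ that depend on $c$ only. Call the shifted coefficients $b_k'$. Since $P_{b'}(y)/l-y/l=O(\Gamma^{-1/2})$, we have
\begin{equation}
\Phi\circ P_b=P_{b'}+c\,\chi_0(P_{b'}/l)+{\rm const}+o(1)
\end{equation}
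uniformly for complex $|y|\le4L$. On $I$ we may replace $\chi_0$ by $\chi$. By Eq.~(\ref{cont}), the observed process is then within distance $o(1)$ of $P_{b'}^{-1}(\Sn[G_c])$.

At fixed $\psi$, the map $b\mapsto b'$ is triangular and has the constant Jacobian $(1+\psi_1/\sqrt\Gamma)^{n-1}$. It moves points by $O(R)$. The law of $b'$ therefore differs in total variation from the uniform law on the cube by $O(R/Q)+o(1)$. Within this error, we may take $b'$ uniform and independent of $c$.

The two processes to be compared now arise from $\Sn[G_c]$ and $\Sn$ by the same independent random map $P_b^{-1}$. Such a map cannot increase their distance, and $P_b(I)\subset[-L,L]$. Equations~(\ref{shift}) and~(\ref{s2}) give
\begin{equation}
\limsup\Pi_n\le\Omega\Big(1+\frac{4\|\chi\|^2}n\,\ell^{2n}\Big)+O(\epsilon)+O(R/Q)\ .
\end{equation}
We let $Q\to\infty$ and then $\epsilon\to0$. Together with Eq.~(\ref{lower}), this proves Eq.~(\ref{main}).

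The upper bound used only $\delta\lambda\to\infty$. Suppose that the upper restriction in Eq.~(\ref{delta}) is relaxed to $\delta\to0$. Up to an error that vanishes in probability, the mean~(\ref{mean}) is then a linear combination of $\psi_2,\dots,\psi_n$, and the coefficient of $\psi_n$ is asymptotically unchanged. These variables have a nondegenerate Gaussian limit. Along any subsequence, the mean therefore either diverges in probability or has a Gaussian limit point with variance at least a constant times $\ell^{2n}$. Hence $\liminf\Pi_n\ge\Omega(1+C_n\ell^{2n})$ for some $C_n>0$. The critical length is still of order $L_n$.

\section{Oscillations of higher correlation functions}
\label{sec4}

In Ref.~\onlinecite{GMG} the critical length was read off from the damping of the oscillations of $X_2$. We now derive the corresponding formula for $X_{2n}$.

Fix $0<\beta<1$ and let $\Gamma^\beta\le L=o(\Gamma)$. Take points $\xi_1,\dots,\xi_{2n}$ in $[-L,L]$ whose mutual distances exceed a fixed fraction of $L$. Put $e_j=1$ for $j\le n$ and $e_j=-1$ for $j>n$. The amplitude of the oscillation $\exp(2\pi i\sum_je_j\xi_j)$ is isolated by the local Fourier transform
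\begin{equation}
{\cal A}_n=\int X_{2n}(\xi_1+ws_1,\dots,\xi_{2n}+ws_{2n})\prod_{j=1}^{2n}\phi(s_j)\,e^{-2\pi ie_j(\xi_j+ws_j)}\,ds_j\ .
\end{equation}
Here $\phi$ is a smooth probability density on $[-1,1]$ of compact support, and $w=\Gamma^{\beta/2}$. Thus $w\ll L$ and $w\ll\sqrt\Gamma$.

We first discard the initial spectra that are not good. The amplitude ${\cal A}_n$ is the average of a product of $2n$ linear statistics, each bounded by a constant times the number of levels in $[-2L,2L]$. The generalized Minami estimate~\cite{Minami} applies to any fixed Hermitian matrix plus independent diagonal entries with densities bounded by $\sup\rho/N$. It bounds the $k$th factorial moment of the number of eigenvalues in an interval $I'$ by $(C|I'|\sup\rho)^k$. By Schwarz's inequality and Sec.~\ref{sec2d}, the discarded contribution is smaller than any power of $1/\Gamma$.

For a good spectrum we insert Eq.~(\ref{form}) into $\det[K(\xi_i,\xi_j)]$ and evaluate the diagonal entries by l'H\^opital's rule. Every point occurs once as a first and once as a second argument. The determinant is thus a finite sum
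\begin{equation}
\sum_{m\in\{0,\pm1\}^{2n}}C_m(\xi)\exp\Big(2\pi i\sum_jm_j[\Phi(\xi_j)+F(0)]\Big)\ .
\end{equation}
The $C_m$ are analytic and bounded within distances of order $L$ from the given points. If $m\ne e$, then $|m_j\Phi'-e_j|\ge1/2$ for some $j$. Repeated integration by parts in $s_j$ makes such a term smaller than any power of $1/w$.

For $m=e$, the entry $(i,j)$ must contribute its term with $\sigma=e_i$ and $\tau=-e_j$. By Eq.~(\ref{Aest}), this term has the coefficient $O(1/\Gamma)$ if $e_i=e_j$, the diagonal included. Otherwise the coefficient is $e_i/[2\pi i(\xi_i-\xi_j)]+O(1/\Gamma)$. Cauchy's product formula shows that $\det[1/(\xi_p-\xi_{n+q})]$ is of exact order $L^{-n}$. Consequently, on the whole range of integration,
\begin{equation}
C_e={\cal A}_n^{\rm GUE}\,[1+O(L/\Gamma+w/L)]\ ,\qquad
{\cal A}_n^{\rm GUE}=\frac1{(2\pi)^{2n}}\bigg(\det\Big[\frac1{\xi_p-\xi_{n+q}}\Big]_{p,q=1}^n\bigg)^2\ .
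\end{equation}

It remains to average the phase, from which $F(0)$ drops out. By Eqs.~(\ref{lin}) and~(\ref{psi}), the remaining phase is $2\pi\Theta+O_P(L/\Gamma+w/\sqrt\Gamma)$, where $\Theta=\sum_je_j\varphi(\xi_j)$. This is a sum of $N$ independent centered terms, each bounded by $CL/\Gamma$. Expanding their characteristic functions gives
\begin{equation}
\E\,e^{2\pi i\Theta}=\exp\big(-2\pi^2\,\E\Theta^2\,[1+O(L/\Gamma)]\big)\ .
\label{char}
\end{equation}

Large cancellations can occur in $\Theta$, so we need $\E\Theta^2$ with a small relative error. By Newton's interpolation formula, $\Theta$ is a deterministic linear combination of the divided differences of orders $1,\dots,2n-1$ of $\varphi(\Gamma u)/\sqrt\Gamma$. The nodes $\xi_j/\Gamma$ tend to zero. Hence the covariance matrix of these divided differences tends to the nonsingular limiting covariance of $\psi_1,\dots,\psi_{2n-1}$. The same is true if $\varphi$ is replaced by the Gaussian process that has exactly the covariance~(\ref{cov}). The ratio of the two variances of $\Theta$ therefore tends to one.

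For that Gaussian process, the increment over a distance $r$ has the variance
\begin{equation}
V(r)=\frac{2r}\pi\arctan\frac r\Gamma-\frac\Gamma\pi\ln\Big(1+\frac{r^2}{\Gamma^2}\Big)\ ,
\end{equation}
and $\Theta$ has the variance $-\sum_{i<j}e_ie_jV(\xi_i-\xi_j)$. Since $e^{-x(1+o(1))}-e^{-x}\to0$ uniformly for $x\ge0$, we arrive at
\begin{equation}
\frac{{\cal A}_n}{{\cal A}_n^{\rm GUE}}=\exp\Big(2\pi^2\sum_{i<j}e_ie_jV(\xi_i-\xi_j)\Big)+o(1)\ ,
\label{amp}
\end{equation}
uniformly in the admitted configurations. For $n=1$ we have $V(r)\simeq r^2/\pi\Gamma$, and Eq.~(\ref{amp}) reproduces the factor $e^{-2r^2/\lambda^2}$ of Eq.~(\ref{gmg}).

For $n>1$ the damping depends on the shape of the configuration. Let $\xi_j=Lu_j$ with fixed $u_j$, and let $m$ be the lowest order for which the multipole moment $M_m=\sum_je_ju_j^m$ is nonzero. By Eq.~(\ref{var}),
\begin{equation}
\frac{{\cal A}_n}{{\cal A}_n^{\rm GUE}}=\exp\Big(-\frac{2\pi\gamma_m}m\,M_m^2\,\frac{L^{2m}}{\Gamma^{2m-1}}\Big)+o(1)\ .
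\end{equation}
The oscillation is thus damped on the scale $L_m$. Necessarily $m\le n$, because $n$ equal power sums would force the two groups of $n$ points to coincide. The value $m=n$ is attained when the two groups are the roots of $T_n(u)=1/2$ and of $T_n(u)=-1/2$, by Newton's identities. At these configurations, $X_{2n}$ keeps its full GUE oscillation for all admitted $L\ll\lambda^{2-1/n}$.

\section{Summary and Discussion}
\label{sec5}

We have identified the critical lengths of the Poisson to GUE crossover without reference to a particular observable. With a known mean density, the threshold is $L_1=2\lambda$. The scale found in Ref.~\onlinecite{GMG} from the two-level function is therefore the threshold for the entire law of the levels. Each additional unknown coefficient of the mean staircase moves the threshold to the next length $L_n\propto\lambda^{2-1/n}$. The exponents accumulate at that of the Breit--Wigner width. In the non-ergodic extended phase, $L_n\propto N^{(2-\gamma)(1-1/2n)}$. A critical length extracted from a single spectrum should thus be quoted together with the unfolding that was used.

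The exponents agree with those of Duits and Johansson~\cite{DJ}, and a lower bound of the type~(\ref{lower}) is in the spirit of their central limit theorem. What is added here is the converse for arbitrary statistics, the exact optimum~(\ref{main}) with its constants, and the amplitude formula~(\ref{amp}). The last shows that the $n$th length is already contained in the oscillations of the $2n$-level function.

Our proofs concern a Gaussian perturbation of the unitary class and a fixed order $n$. They do not cover the orthogonal and symplectic classes. Nor does Eq.~(\ref{amp}) resolve the oscillations at distances of order $\Gamma$.

\begin{thebibliography}{99}
\bibitem{RP} N. Rosenzweig and C. E. Porter, Phys. Rev. {\bf 120}, 1698 (1960).
\bibitem{GMG} T. Guhr and A. M\"uller-Groeling, J. Math. Phys. {\bf 38}, 1870 (1997); cond-mat/9702113.
\bibitem{Pandey} A. Pandey, Chaos Solitons Fractals {\bf 5}, 1275 (1995).
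\bibitem{Guhr} T. Guhr, Phys. Rev. Lett. {\bf 76}, 2258 (1996).
\bibitem{KS} H. Kunz and B. Shapiro, Phys. Rev. E {\bf 58}, 400 (1998).
\bibitem{FGM} K. M. Frahm, T. Guhr, and A. M\"uller-Groeling, Ann. Phys. (N.Y.) {\bf 270}, 292 (1998).
\bibitem{AJS} A. Altland, M. Janssen, and B. Shapiro, Phys. Rev. E {\bf 56}, 1471 (1997).
\bibitem{KKCA} V. E. Kravtsov, I. M. Khaymovich, E. Cuevas, and M. Amini, New J. Phys. {\bf 17}, 122002 (2015).
\bibitem{VCST} D. Venturelli, L. F. Cugliandolo, G. Schehr, and M. Tarzia, SciPost Phys. {\bf 14}, 110 (2023).
\bibitem{Del} V. Delapalme, L. F. Cugliandolo, A. K. Hartmann, M. Tarzia, and D. Venturelli, arXiv:2607.09444.
\bibitem{CNV} T. Claeys, T. Neuschel, and M. Venker, arXiv:1712.08432.
\bibitem{DJ} M. Duits and K. Johansson, Mem. Amer. Math. Soc. {\bf 255}, no.~1222 (2018); arXiv:1312.4295.
\bibitem{JMRSW} A. D. Jackson {\it et al.}, {\it Spectral ergodicity and normal modes in ensembles of sparse matrices}, cond-mat/0009332.
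\bibitem{Pastur} L. A. Pastur, Theor. Math. Phys. {\bf 10}, 67 (1972); P. Biane, Indiana Univ. Math. J. {\bf 46}, 705 (1997).
\bibitem{Lyt} E. Lytvynov, Rev. Math. Phys. {\bf 14}, 1073 (2002).
\bibitem{BH} E. Br\'ezin and S. Hikami, Nucl. Phys. B {\bf 479}, 697 (1996).
\bibitem{Joh01} K. Johansson, Commun. Math. Phys. {\bf 215}, 683 (2001).
\bibitem{DM} F. J. Dyson and M. L. Mehta, J. Math. Phys. {\bf 4}, 701 (1963).
\bibitem{Sosh} H. Spohn, in {\it Hydrodynamic Behavior and Interacting Particle Systems} (Springer, New York, 1987); A. Soshnikov, Ann. Probab. {\bf 28}, 1353 (2000).
\bibitem{Joh88} K. Johansson, Bull. Sci. Math. {\bf 112}, 257 (1988); P. Diaconis and M. Shahshahani, J. Appl. Probab. {\bf 31A}, 49 (1994).
\bibitem{LeCam} L. Le Cam and G. L. Yang, {\it Asymptotics in Statistics}, 2nd ed. (Springer, New York, 2000).
\bibitem{Minami} G. M. Graf and A. Vaghi, Lett. Math. Phys. {\bf 79}, 17 (2007); J.-M. Combes, F. Germinet, and A. Klein, J. Stat. Phys. {\bf 135}, 201 (2009).
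\end{thebibliography}

\end{document}
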